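\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\RR{\mathcal R}
\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\Sp{\mathrm{Sp}}\def\Spin{\mathrm{Spin}}
\def\su{\mathfrak{su}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Instantons on K3 surfaces: existence for every structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern classes of stable vector bundles on a K3 surface are known by work of Mukai and Yoshioka. We study the same existence problem for principal bundles. For every compact simple Lie group, we determine exactly which bundles over a K3 surface with a generic Ricci-flat metric carry an anti-self-dual connection, or equivalently a polystable holomorphic structure. For bundles that do not lift to the simply connected group, we also determine which ones carry a stable structure. This second classification is complete for the classical groups, and it leaves one instanton number undecided for each of $E_6$ and $E_7$. The proofs combine deformations of reducible connections with a Fourier--Mukai duality for twisted orthogonal bundles.
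\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first thing to know about a moduli space of bundles is whether it is empty. For vector bundles on K3 surfaces, this was decided by Mukai, Kuleshov and Yoshioka \cite{Muk87,Kul89,Yos99}, and on non-algebraic K3 surfaces see \cite{KY08}. Through the Hitchin--Kobayashi correspondence, their results say which $\mathrm{PU}(n)$-bundles carry anti-self-dual connections, that is, instantons. The rigid ones underlie Kronheimer's computation of higher rank Donaldson invariants \cite{Kro05}.

Much less is known for other structure groups. On the four-sphere, Atiyah, Hitchin and Singer found the exact range of instanton numbers for every simple group \cite{AHS78}. The general existence theorems that apply to a K3 surface require the instanton number to be large \cite{Tau84,Bal07}. For simply connected groups there are also the constructions of Friedman, Morgan and Witten on elliptic surfaces \cite{FMW97}, and predictions from string theory \cite{DMW96}. Bundles that do not lift to the simply connected group have fractional instanton numbers in general. The case of $\Spin(32)/\Z_2$ has been studied in physics \cite{BLPSSW96,Asp97}, but we know of no sharp existence theorem for such bundles outside type $A$.

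In this paper we solve the existence problem for instantons on a generic K3 surface, for all groups and all topological types. We then turn to irreducible instantons, which correspond to stable bundles.

\subsection*{Summary of Results and Techniques}
Let $X$ be a K3 surface with a Ricci-flat K\"ahler metric of class $\omega$. We call the metric \emph{generic} if $\omega.\xi\ne0$ for all nonzero $\xi\in\Pic(X)$. Equivalently, no nonzero integral class is anti-self-dual. A very general K\"ahler class on any K3 surface is generic, and so is every K\"ahler class on a projective K3 surface of Picard rank one.

Let $G$ be a compact, simply connected, simple group with center $Z$. A principal $G/Z$-bundle on $X$ is determined by its \emph{type} $(w,k)$. Here $w\in H^2(X,Z)$ is the obstruction to lifting it to $G$, and the instanton number $k$ is a rational number whose class modulo $\Z$ is fixed by $w$. Bundles for intermediate quotients of $G$ are those for which $w$ lies in a subgroup, and the problem for a semisimple group splits into the problems for its simple factors.

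The answer depends on $w$ in the following way.
\begin{itemize}
\item A nonzero class $u\in H^2(X,\Z/2)$ is \emph{even} or \emph{odd} according to the parity of $u^2/2$, computed on any integral lift.
\item For $G=\SU(n)$ and $w$ of order $o>1$, write $w=(n/o)\xi$ with $\xi$ integral. We call $w$ \emph{spherical} if $\xi^2\equiv-2\pmod{2o}$.
\item For $G=\Spin(N)$, let $u\in H^2(X,\Z/2)$ be the obstruction to lifting to $\SO(N)$. If $u=0$, then $w$ is the second Stiefel--Whitney class. If $N=2m$ with $m$ even, the two half-spin representations have obstructions $u_+$ and $u_-$, with $u_++u_-=u$. For $u\neq0$, we call $w$ \emph{half-spin} if $m$ is even and one of $u_\pm$ vanishes.
\end{itemize}

\begin{Thm}\label{Main1}
Let $X$ be a K3 surface with a generic metric, and let $P$ be a $G/Z$-bundle of type $(w,k)$.
\begin{enumerate}
\item If $w=0$, then $P$ carries an instanton if and only if $k=0$ or $k\ge4$.
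\item If $w\ne0$, then $P$ carries an instanton if and only if $k\ge k_0$, with $k_0$ as in Table~\ref{table}.
\end{enumerate}
\end{Thm}

\begin{table}[ht]
\caption{The bounds for $w\neq 0$}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
$G$ & $w$ & $k_0$ & $k_1$\\ \hline
$\SU(n)$ & spherical, of order $o$ & $n-n/o^2$ & see \cite{Yos99,KY08}\\
 & not spherical & $n$ & \\ \hline
$\Sp(n)$, $n\geq 2$ & even & $2n$ & $2n$\\
 & odd & $3n/2$ & $5n/2-1$\\ \hline
$\Spin(N)$, $N\ge7$, $u=0$ & even & $4$ & $N-1$\\
 & odd & $3$ & $N-1$\\ \hline
$\Spin(2m)$, $m\ge4$, $u$ even & half-spin & $m$ & $m+1\ (*)$\\
 & otherwise & $m+1$ & $m+1$\\ \hline
$\Spin(2m)$, $m\ge4$, $u$ odd & half-spin & $3m/4$ & $5m/4\ (*)$\\
 & $m$ even, $u_+$ and $u_-$ even & $3m/4+5/2$ & $5m/4$\\
 & otherwise & $3m/4+3/2$ & $5m/4$\\ \hline
$E_6$ & $w^2\equiv4,\,0,\,2\pmod 6$ & $16/3,\ 6,\ 20/3$ & $7$\\ \hline
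$E_7$ & even & $6$ & $8$\\
 & odd & $9/2$ & $8$\\ \hline
\end{tabular}

\smallskip
$(*)$ In these two rows, $k_1=7$ if $m=4$ and $k_1=8$ if $m=6$.
\end{table}

We call an instanton \emph{irreducible} if its adjoint bundle has no nonzero parallel section. The irreducible instantons of type $(w,k)$ form a hyperk\"ahler orbifold of complex dimension $2(h^\vee k-\dim G)$, where $h^\vee$ is the dual Coxeter number. Our second theorem says when it is non-empty.

\begin{Thm}\label{Main2}
In the setting of Theorem~\ref{Main1}, suppose that $w\ne0$ and that $G$ is not of type $A$. Assume that $(G,k)$ is neither $(E_6,20/3)$ nor $(E_7,15/2)$. Then $P$ carries an irreducible instanton if and only if $k\ge k_1$, with $k_1$ as in Table~\ref{table}.
\end{Thm}

Instantons correspond to polystable holomorphic principal bundles, and irreducible instantons to stable ones \cite{RS88,AB01}. The two theorems are therefore also existence theorems for such bundles.

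In Part~\ref{part1}, we obtain the lower bounds of Theorem~\ref{Main2} from the index theorem, in part by pairing with a rigid bundle of rank two. We construct instantons by deforming reducible ones. This is the Higgs mechanism, used as in \cite{DMW96}, and the direction in which we deform is the baryonic branch of \cite{APS96}. These methods leave three types of orthogonal bundles, of ranks $8$, $12$ and $16$, from which all remaining cases follow.

In Part~\ref{part2}, we produce these by a Fourier--Mukai transform that exchanges the rank with an index. The transform is Mukai's, and we use Huybrechts's theorem that it preserves stability \cite{Huy08}. On tori, transforms of orthogonal and symplectic bundles were studied through real index theory by Hori \cite{Hor99}. We control the effect on $w$ by a counting argument, without computing it.

In Part~\ref{part3}, we analyze reducible instantons and complete the proofs.

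\subsection*{Open Questions and Further Directions}
We have not been able to decide whether irreducible instantons exist in the two cases excluded from Theorem~\ref{Main2}. In both, the moduli space would have complex dimension four. We do not study irreducibility when $w=0$.

It would also be interesting to treat non-generic metrics, where abelian instantons appear, and to count the components of the moduli spaces of smallest instanton number.

\subsection*{Notation}
Simple roots are numbered as in Bourbaki. For a bundle $V$ with an anti-self-dual connection, $h^i(V)$ is the dimension of the $i$th cohomology of the corresponding holomorphic bundle. Real bundles are complexified when we take cohomology or tensor products.

\section{Principal bundles on K3 surfaces}

\subsection{Topological types}
For a $G/Z$-bundle $P$, we set $k=c_2(\ad P\otimes\C)/2h^\vee$. Write $Z$ as the quotient of the coweight lattice by the coroot lattice, and give the short coroots square length $2$. Let $\tilde w$ be a lift of $w$ with coefficients in the coweight lattice. Then
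\[
k\equiv-\tfrac12\langle\tilde w,\tilde w\rangle\pmod\Z,
\]
and every pair $(w,k)$ satisfying this congruence is the type of a unique bundle. All types below are assumed to satisfy it. Explicitly, $k$ is congruent to:
\begin{equation}\label{cong}
\begin{array}{ll}
n\xi^2/2o^2\ \text{ for }\SU(n), & nw^2/4\ \text{ for }\Sp(n),\\[2pt]
0\ \text{ for }\Spin(N)\text{ with }u=0, & -mw^2/8\ \text{ for }\Spin(2m),\ m\text{ odd},\\[2pt]
w^2/3\ \text{ for }E_6,\quad w^2/4\ \text{ for }E_7,\qquad & -mu^2/8+u_+.u_-/2\ \text{ for }\Spin(2m),\ m\text{ even}.
\end{array}
\end{equation}
For $\Spin(4)=\SU(2)\times\SU(2)$, we let $k$ be the sum of the two instanton numbers.

\subsection{Twisted bundles and the index}
A representation of $G$ on which $Z$ acts by a character defines a twisted vector bundle $V$, whose twisting class is the image of $w$. Its Chern character is $\rk V-c(V)[\mathrm{pt}]$, and $c(V)/k$ is the Dynkin index of the representation. This index is $1$ for the defining representations of $\SU(n)$ and $\Sp(n)$, it is $2$ for the vector representation of $\Spin(N)$, and it is $8$ for a half-spin representation of $\Spin(12)$. We have
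\[
c(V\otimes V')=\rk V\cdot c(V')+\rk V'\cdot c(V).
\]

Suppose that $V$ is untwisted and carries an anti-self-dual connection. Its holomorphic sections are parallel, so $h^0(V)=h^2(V)$, and Riemann--Roch gives
\begin{equation}\label{index}
0\le h^1(V)=c(V)-2\rk V+2h^0(V).
\end{equation}
Applied to the adjoint bundle of an irreducible instanton, this yields
\begin{equation}\label{dim}
k\ge\dim G/h^\vee.
\end{equation}

\begin{Lem}\label{holonomy}
For an instanton on a K3 surface with a generic metric, let $H\subset G$ be the connected subgroup whose Lie algebra is the holonomy algebra. Then $H$ is semisimple and $w\in H^2(X,Z\cap H)$.
\end{Lem}
\begin{proof}
The holonomy group is connected, since $X$ is simply connected. If it were not semisimple, its closure would have a nontrivial character. The associated line bundle would have nonzero anti-self-dual curvature. Its first Chern class would then be a nonzero anti-self-dual class, contrary to genericity. The second claim holds because the bundle reduces to $H/(Z\cap H)$.
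\end{proof}

\part{Classical methods in gauge theory}\label{part1}
In this part we prove Theorem~\ref{Main2} up to three existence statements.

\section{Review: instantons and stable bundles}

We first recall Verbitsky's twistor argument, which lets us choose the surface.

\begin{Prop}\label{twistor}
Within a connected component of the moduli space of marked K3 surfaces, the set of types that carry an instanton is the same for all surfaces and all generic metrics. The same holds for irreducible instantons.
\end{Prop}
\begin{proof}
The surfaces in a twistor family share their metric, and so they have the same instantons. If the metric is generic, all but countably many of them have trivial Picard group. On a surface with trivial Picard group, every K\"ahler class is generic and all degrees vanish. Stability and polystability are then independent of the K\"ahler class, and by \cite{AB01} so are the two sets in the statement. Finally, any two such surfaces in one component are joined by a chain of twistor lines that meet at surfaces with trivial Picard group \cite{Ver96}; see also \cite[Chapter 7]{Huy16}.
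\end{proof}

The following known results on vector bundles are our building blocks.

\begin{Prop}\label{typeA}
Let $X$ have a generic metric, and let $G=\SU(n)$.
\begin{enumerate}
\item If $w$ has order $n$, there is an irreducible instanton of type $(w,k)$ if and only if $k\ge n-1/n$.
\item If $w\ne0$ is not spherical and $k\ge n$, there is an instanton of type $(w,k)$.
\item If $n=2$ and $w=0$, there is an irreducible instanton if and only if $k\ge4$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $w$ have order $o>1$. Write $n=lo$ and $w=l\xi$, where $\xi$ is primitive with $\xi^2>0$. By Proposition~\ref{twistor} and the surjectivity of the period map, we may assume that $\Pic(X)=\Z\xi$. The type $(w,k)$ then comes from a Mukai vector $\mathbf v=(lo,l\xi,s)$ with $\mathbf v^2=2n(k-n)$.

By \cite{Muk87,Kul89,Yos99}, a $\mu$-stable locally free sheaf of class $\mathbf v$ exists in each of the following cases:
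\begin{itemize}
\item $l=1$ and $\mathbf v^2\ge-2$;
\item $\mathbf v$ is primitive, $\mathbf v^2\ge0$, and $o$ does not divide $\xi^2/2+1$.
\end{itemize}
The first case and \eqref{dim} give (1). The second gives (2), by taking direct sums when $\mathbf v$ is not primitive. In (3), necessity is \eqref{index}. Existence is classical, and the boundary case $k=4$ is O'Grady's ten-dimensional moduli space \cite{OG99}.
\end{proof}

For $u\in H^2(X,\Z/2)$, let $\kappa(u)$ be the least instanton number of an irreducible $\SU(2)$-instanton twisted by $u$. By Proposition~\ref{typeA},
\[
\kappa(u)=3/2\ \text{ for $u$ odd},\qquad\kappa(u)=2\ \text{ for $u$ even},\qquad\kappa(0)=4.
\]
For $u\ne0$ we fix such an instanton $R_u$. It is a twisted symplectic bundle of rank two.

The bundle of self-dual two-forms on $X$ is flat and trivial. The obstruction space of an instanton $A$ is therefore $H^2_A=H^0_A\otimes\R^3$, where $H^0_A$ is the Lie algebra of its stabilizer. In particular, irreducible instantons are unobstructed.

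\begin{Prop}[Taubes]\label{taubes}
If $(w,k)$ carries an irreducible instanton, then so does $(w,k+1)$.
\end{Prop}
\begin{proof}
Let $A$ be irreducible. As $H^2_A=0$, we can glue in a concentrated instanton of charge one at a point $x$; see \cite{Tau84} and \cite[Section 7.2]{DK90}. This gives instantons $A_i$ of type $(w,k+1)$ that converge to $A$ away from $x$. If infinitely many of them had a parallel adjoint section of norm one, a subsequence of these sections would converge to such a section for $A$. So $A_i$ is irreducible for large $i$.
\end{proof}

\section{Deforming reducible instantons}

The stabilizer of an instanton $A$ acts on the quaternionic vector space $H^1_A$ of its infinitesimal deformations. The underlying complex vector space is $H^1(X,\ad P\otimes\C)$.

\begin{Lem}\label{higgs}
Suppose that $H^0_A\cong\su(N)$ and that $H^1_A$ contains the representation $(\C^N\oplus\C^{N\vee})^{\oplus N}$. Then there is an irreducible instanton of the same type as $A$.
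\end{Lem}
\begin{proof}
Near $A$, the moduli space is the quotient by the stabilizer of the zero set of an equivariant Kuranishi map $\Psi\colon H^1_A\to H^0_A\otimes\R^3$, defined near the origin \cite[Section 4.2]{DK90}. The quadratic term of $\Psi$ is the harmonic part of $[x\wedge x]^+$. Up to a constant, this is the hyperk\"ahler moment map $\mu$.

A quaternionic representation is determined by its underlying complex representation. So $H^1_A$ has a quaternionic subrepresentation consisting of pairs $(Q,Q')$ of $N\times N$ matrices. On it, the components of $\mu$ are the traceless parts of $QQ'$ and $QQ^*-Q'^*Q'$. Hence $x=(\mathrm{Id},0)$ is a zero of $\mu$ with finite stabilizer, and $d\mu$ is surjective at $x$.

The maps $t^{-2}\Psi(t\,\cdot)$ converge smoothly to $\mu$ as $t\to0$. By the implicit function theorem, they have zeros $x_t$ converging to $x$. For small $t\neq 0$, the point $tx_t$ is a zero of $\Psi$ with finite stabilizer, so it defines an irreducible instanton.
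\end{proof}

\section{Symplectic, orthogonal and exceptional bundles}

By Proposition~\ref{taubes}, it is enough to construct an irreducible instanton for the least $k$ allowed in each statement.

\begin{Prop}\label{symplectic}
Let $G=\Sp(n)$ and $w\ne0$. An irreducible instanton exists if and only if $k\ge2n$ for $w$ even, or $k\ge5n/2-1$ for $w$ odd.
\end{Prop}
\begin{proof}
Let $V$ be the defining bundle, of rank $2n$. Suppose first that $w$ is even. By Lemma~\ref{holonomy}, the irreducible unitary summands of $V$ have even ranks $n_i$. Their instanton numbers are integers by \eqref{cong}, and they are at least $n_i-1/n_i$ by \eqref{dim}. So $k\ge\sum n_i=2n$.

Now let $w$ be odd. The multiplicity space of $R_w$ in $V$ carries a nondegenerate quadratic form, and its orthogonal group acts on $V$. Irreducibility thus forces $h^0(V\otimes R_w)\le1$. Then \eqref{index} gives $2k+3n-8n+2\ge0$, which is the claimed bound.

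For existence, let $V$ be a sum of $n$ pairwise non-isomorphic irreducible bundles of rank two twisted by $w$. Then $\Sym^2V$ has no parallel section. If $w$ is even, take all summands of instanton number $2$. If $w$ is odd, take $R_w$ and $n-1$ summands of instanton number $5/2$. These choices are possible because the moduli spaces with $k=2$ and $k=5/2$ have positive dimension.
\end{proof}

\begin{Prop}\label{orthogonal}
Let $G=\Spin(N)$ with $N\ge5$, $u=0$ and $w\ne0$. An irreducible instanton exists if and only if $k\ge N-1$. For $k=N$, there is one whose vector bundle has no parallel section.
\end{Prop}
\begin{proof}
The vector bundle $V$ is untwisted. If $h^0(\Lambda^2V)=0$, then $h^0(V)\le1$, and \eqref{index} gives $k\ge N-1$.

We prove existence by induction on $N$. For $\Spin(5)=\Sp(2)$, Proposition~\ref{symplectic} gives $k=4$ for either parity of $w$. Assume that existence holds for $N$, and consider the irreducible instantons with $k=N$. Those with a parallel section have the form $V'\oplus\R$, where $V'$ is an irreducible $\SO(N-1)$-instanton. Since $\Lambda^2(V'\oplus\R)=\Lambda^2V'\oplus V'$ and both deformation problems are unobstructed, they form a locus of complex codimension $h^1(V')=2$. So there is an irreducible $V$ with $k=N$ and $h^0(V)=0$. Then $V\oplus\R$ is an irreducible $\SO(N+1)$-instanton with the same $w$ and with $k=N$.
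\end{proof}

\begin{Prop}\label{exceptional}
Let $w\ne0$. For $E_6$, an irreducible instanton exists if $k\ge7$, and only if $k\ge20/3$. For $E_7$, one exists if $k\ge8$, and only if $k\ge15/2$.
\end{Prop}
\begin{proof}
The necessary conditions follow from \eqref{cong} and \eqref{dim}, as $\dim G/h^\vee$ equals $13/2$ and $133/18$.

For $E_6$ we use the homomorphism $\SU(3)^3\to E_6$, under which
\[
\mathfrak e_6=\su(3)^{\oplus3}\oplus(3,3,3)\oplus(\bar3,\bar3,\bar3).
\]
The center of $E_6$ is generated by the image of $(\zeta,\zeta^{-1},1)$, where $\zeta$ is a primitive cube root of unity. On the first two factors, take irreducible instantons $V_1,V_2$ twisted by $w$ and $-w$. On the third, take the trivial connection. By Proposition~\ref{typeA}, according to the value of $w^2$ modulo $6$, we can choose the two instanton numbers to be
\[
(3,\,4),\qquad(8/3,\,14/3),\qquad\text{or}\qquad(10/3,\,13/3).
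\]
Their sums are $k=7$, $22/3$ and $23/3$. The two numbers differ in each case, so $h^0(V_1\otimes V_2)=0$ and $H^0_A=\su(3)$. Moreover $h^1(V_1\otimes V_2)=3k-18\ge3$, so Lemma~\ref{higgs} applies.

For $E_7$ we use $\SU(4)\times\SU(2)\times\SU(4)\to E_7$, under which
\[
\mathfrak e_7=\su(4)\oplus\su(2)\oplus\su(4)\oplus(6,1,6)\oplus(4,2,4)\oplus(\bar4,2,\bar4).
\]
The center is generated by the image of $(-1,-1,1)$. Proposition~\ref{orthogonal} for $\Spin(6)=\SU(4)$ gives an irreducible bundle $V$ of rank four, twisted by $w$, with $c(V)=6$ and $h^0(\Lambda^2V)=0$. Let $R$ be an irreducible bundle of rank two twisted by $w$, with $c(R)=2$ if $w$ is even and $c(R)=5/2$ if $w$ is odd. With the trivial connection on the last factor, we get an instanton with $k=8$ or $17/2$ and $H^0_A=\su(4)$. Since $h^1(V\otimes R)=4c(R)-4\ge4$, Lemma~\ref{higgs} applies again.
\end{proof}

\section{Twisted orthogonal bundles: reduction to three cases}\label{sec:twisted}

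Let $G=\Spin(2m)$ with $m\ge2$ and $u\ne0$. The vector bundle $V$ is now twisted by $u$. When $m$ is even, we define the \emph{spinor class} of $V$ by
\[
s(V)=[u_+]=[u_-]\in H^2(X,\Z/2)/\langle u\rangle.
\]
It determines $w$ up to a change of orientation of $V$, and it vanishes exactly when $w$ is half-spin. It is additive on direct sums of bundles with ranks divisible by four, because a half-spin representation of the sum contains the product of half-spin representations of the summands.

If $W$ is an $\SU(n)$-bundle twisted by $u$, the underlying real bundle $W_\R$ has the same instanton number. It has $s(W_\R)=0$, since one of its half-spin bundles is $\Lambda^{\mathrm{even}}W$. The operation
\begin{equation}\label{add}
V\longmapsto V\oplus(R_u)_\R
\end{equation}
acts on $w$ through an isomorphism between the centers of $\Spin(2m)$ and $\Spin(2m+4)$. It preserves $u$ and the spinor class. We use it to identify the classes $w$ for $m$ and for $m+2$.

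Set
\[
a=2k-2m\quad\text{if $u$ is even},\qquad\qquad a=2k-5m/2\quad\text{if $u$ is odd}.
\]
By \eqref{cong}, $a$ is an integer whose parity is fixed by $w$. We say that $(m,a)$ \emph{occurs} for $w$ if there is an irreducible instanton with these invariants.

\begin{Lem}\label{moves}
Suppose that $(m,a)$ occurs for $w$.
\begin{enumerate}
\item We have $a\ge0$. If $u$ is even, then $a\ge2$.
\item The pair $(m,a+2)$ occurs.
\item If $u$ is even, then $(m+2,a)$ occurs. If $u$ is odd and $a\ge2$, then $(m+2,a-2)$ occurs.
\end{enumerate}
\end{Lem}
\begin{proof}
The multiplicity space of $R_u$ in $V$ is symplectic, and its symplectic group acts on $V$. So it vanishes, and \eqref{index} gives
\[
h^1(V\otimes R_u)=4k+2m\kappa(u)-8m=2a.
\]
Thus $a\ge0$. If $u$ is even, \eqref{dim} gives $a\ge m/(m-1)>1$. This proves (1), and (2) is Proposition~\ref{taubes}.

The complexification of $(R_u)_\R$ is $R_u\otimes\C^2$, so the adjoint bundle of \eqref{add} is
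\[
\Lambda^2V\ \oplus\ (V\otimes R_u\otimes\C^2)\ \oplus\ \Sym^2R_u\ \oplus\ \Sym^2\C^2.
\]
Hence $H^0_A=\su(2)$, and $H^1_A$ contains $2a$ copies of $\C^2$. If $a\ge2$, Lemma~\ref{higgs} gives an irreducible instanton with instanton number $k+\kappa(u)$. This is (3).
\end{proof}

Half-spin classes satisfy stronger bounds in two low ranks.

\begin{Lem}\label{halfspin}
Let $w$ be half-spin. For $m=4$, an irreducible instanton exists if and only if $k\ge7$. For $m=6$, every irreducible instanton has $k\ge8$.
\end{Lem}
\begin{proof}
For $m=4$, triality reduces the claim to Proposition~\ref{orthogonal} with $N=8$.

For $m=6$, one half-spin bundle is untwisted, and it has rank $32$ and $c=8k$. By \eqref{index}, it suffices to show that it has no parallel section. Suppose that the holonomy group fixes a nonzero spinor $x$. The half-spin representation is symplectic, and the holonomy group fixes the values $\mu_\R(x)$ and $\mu_\C(x)$ of its real and complex moment maps. Both vanish by irreducibility.

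As $\mu_\R(x)=0$, the orbit of $x$ under the complex group is closed. So some homogeneous invariant of positive degree is nonzero at $x$. The ring of invariants is generated by a quartic \cite{Igu70}. We may take this quartic to be $\langle\mu_\C,\mu_\C\rangle$, which is nonzero on the sum of a highest and a lowest weight vector. This contradicts $\mu_\C(x)=0$.
\end{proof}

\begin{Prop}\label{reduction}
For $\Spin(2m)$ with $m\ge4$ and $u\ne0$, every irreducible instanton has $k\ge k_1$. If $u$ is odd, every type with $k\ge k_1$ carries one. The same is true for $u$ even, provided that the following pairs occur:
\begin{enumerate}
\item[(i)] $(4,2)$, when $u_+$ and $u_-$ are both even;
\item[(ii)] $(6,4)$, when $w$ is half-spin;
\item[(iii)] $(8,2)$, when $w$ is half-spin.
\end{enumerate}
\end{Prop}
\begin{proof}
Necessity follows from Lemmas~\ref{moves}(1) and~\ref{halfspin}. For existence, we start from $m=2$ or $m=3$. For $m=2$, the least instanton number is $\kappa(u_+)+\kappa(u_-)$. For $m=3$, we have $G=\SU(4)$ and $w$ has order four. By Proposition~\ref{typeA}, the least instanton number is then $15/4$ or $17/4$ for $u$ odd, and $4$ or $9/2$ for $u$ even.

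Let $u$ be odd. If $w$ is not half-spin, we start from one of $(2,1)$, $(2,2)$, $(2,3)$, $(3,0)$ and $(3,1)$. Lemma~\ref{moves} then gives every pair $(m,a)$ with $m\ge4$ and $a\ge0$ that has the right parities. If $w$ is half-spin, we start from $(2,6)$ and obtain $(4,4)$, $(6,2)$, and $(m,0)$ for all even $m\ge8$. These have $k=7$, $17/2$ and $5m/4$, the least values allowed by $k\ge k_1$.

Let $u$ be even. If $m$ is odd, we start from $(3,2)$ or $(3,3)$. If $m$ is even and one of $u_\pm$ is odd, we start from $(2,2)$ or $(2,3)$. In these cases Lemma~\ref{moves} gives all pairs with $a\ge2$. If $u_+$ and $u_-$ are both even, it does so starting from (i). If $w$ is half-spin, then $m=4$ is Lemma~\ref{halfspin}, $m=6$ follows from (ii), and $m\ge8$ follows from (iii).
\end{proof}

\part{Fourier--Mukai transforms}\label{part2}
We now obtain the three missing cases from bundles of smaller rank.

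\section{A duality for twisted orthogonal bundles}

\subsection{Review: the transform}
Let $X$ be a quartic surface with $\Pic(X)=\Z H$. Let $\widehat X$ be the moduli space of stable sheaves with the isotropic Mukai vector $(2,H,1)$. By \cite{Muk87}, it is a K3 surface of Picard rank one, and it is a fine moduli space of $\mu$-stable bundles. Let $\RR$ be a universal bundle on $X\times\widehat X$, and let $p$ be the projection to $\widehat X$. We use the following result of Huybrechts \cite{Huy08}.

\begin{Thm}\label{huybrechts}
The bundles $\RR_x$ on $\widehat X$ are $\mu$-stable with isotropic Mukai vector, and $X$ is their moduli space. Let $E$ be a $\mu$-stable bundle on $X$ that has the slope of the bundles $\RR_y$ and is isomorphic to none of them. Then the equivalence $Rp_*(\RR^\vee\otimes-)[1]$ takes $E$ to a $\mu$-stable bundle on $\widehat X$ with the slope of the bundles $\RR_x^\vee$.
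\end{Thm}

\subsection{Counting spinor classes}
Let $u$ be even, and let $m,a\ge2$ be even integers. By \eqref{cong}, $a$ is even exactly when $u_+.u_-$ is even. So the possible spinor classes form the set $u^\perp/\langle u\rangle$, which has $2^{20}$ elements. Let $N(m,a)$ be the number of spinor classes for which $(m,a)$ occurs.

This number does not depend on $u$ or on the surface. Indeed, every even class lifts to a primitive vector of square $4$, and these vectors form one orbit under the isometries of the K3 lattice. The two components of the marked moduli space are exchanged by $-1$, which acts trivially modulo $2$. So Proposition~\ref{twistor} applies.

\begin{Prop}\label{duality}
We have $N(m,a)=N(a,m)$.
\end{Prop}
\begin{proof}
We work on the quartic $X$, with $u=H$ modulo $2$. The twisted bundle $R=\RR\otimes(\det\RR)^{-1/2}$ is symplectic. Its restrictions $R_y$ are twisted by $u$. Its restrictions $R_x$ are irreducible with instanton number $2$, so they are twisted by a nonzero even class $\hat u$ on $\widehat X$. Tensoring by a formal square root of $H$ identifies $u$-twisted bundles of degree zero with ordinary bundles of the slope of $\RR_y$.

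Let $V$ be an irreducible instanton with invariants $(m,a)$. Holomorphically, $V$ is an orthogonal sum of pairwise non-isomorphic $\mu$-stable orthogonal bundles. None of them is one of the symplectic bundles $R_y$. By Theorem~\ref{huybrechts},
\[
\widehat V=R^1p_*(V\otimes R)
\]
is a sum of pairwise non-isomorphic $\mu$-stable $\hat u$-twisted bundles of degree zero. The form on $V\otimes R_y$ is alternating, so Serre duality gives each summand of $\widehat V$ a nondegenerate symmetric form. Hence $\widehat V$ is an irreducible orthogonal instanton. It is orientable because $\widehat X$ is simply connected.

The rank of $\widehat V$ is $h^1(V\otimes R_y)=2a$. The transform preserves
\[
-\chi(V,V)=8m(k-m)=4ma,
\]
so $\widehat V$ has invariants $(a,m)$. Since $R$ is self-dual, the inverse transform is given by the same construction with $X$ and $\widehat X$ exchanged.

We claim that $s(\widehat V)$ depends only on $s(V)$. Give $R$ a unitary structure compatible with its symplectic form. Then $\widehat V$ is the kernel of the family of surjective Dirac operators
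\[
\Gamma(S^-\otimes V\otimes R_y)\longrightarrow\Gamma(S^+\otimes V\otimes R_y),\qquad y\in\widehat X.
\]
The spin bundles $S^\pm$ of $X$ and the bundles $R_y$ are quaternionic, while $V$ is real. So this is the complexification of a $\hat u$-twisted family of real operators. The bilinear form induced on the kernel is the Serre pairing, up to a constant.

Let $V'$ have the same invariants and the same spinor class as $V$. Then $V$ and $V'$ are isomorphic as smooth twisted orthogonal bundles. A path between the two connections gives a twisted family of real Fredholm operators over $\widehat X\times[0,1]$. By compactness, we can make all of them surjective by adding to the source a twisted real bundle $U$ on $\widehat X$, which we take to be a sum of copies of $\widehat V$. The kernels then form a twisted real bundle whose restrictions to the two ends are $\widehat V\oplus U$ and $\widehat V'\oplus U$. These are therefore isomorphic, and additivity gives $s(\widehat V)=s(\widehat V')$.

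The transform thus induces a map from the spinor classes counted by $N(m,a)$ to those counted by $N(a,m)$. The same holds for the inverse transform, so this map is a bijection.
\end{proof}

\begin{Prop}\label{three}
The pairs \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Proposition~\ref{reduction} occur.
\end{Prop}
\begin{proof}
For $m=2$ we have $k=2+a/2$, and $(2,a)$ occurs exactly when $k\ge\kappa(u_+)+\kappa(u_-)$. This sum is $3$ or $4$ for a nonzero class in $u^\perp/\langle u\rangle$, and it is $6$ for the zero class. Hence
\[
N(4,2)=N(2,4)=2^{20}-1,\qquad N(8,2)=N(2,8)=2^{20}.
\]
The second equality gives (iii). The pair $(4,2)$ has $k=5$, so by Lemma~\ref{halfspin} it does not occur for the zero class. It therefore occurs for all other classes, which gives (i).

By Lemma~\ref{moves}(2), the pair $(4,6)$ now occurs for every nonzero class. It has $k=7$, so by Lemma~\ref{halfspin} it also occurs for the zero class. Thus $N(6,4)=N(4,6)=2^{20}$, which gives (ii).
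\end{proof}

\part{Reducible instantons and the classification}\label{part3}
It remains to find out how far the instanton number can drop when irreducibility is not required.

\section{The least instanton number}

\begin{Prop}\label{classical}
Let $G$ be a classical group and $w\ne0$. An instanton exists if and only if $k\ge k_0$.
\end{Prop}
\begin{proof}
\emph{The group $\SU(n)$.} Let $w$ have order $o$. By Lemma~\ref{holonomy}, the group $H$ is semisimple and contains a scalar of order $o$. So each irreducible summand $V_i$ of the defining bundle has rank $n_i$ divisible by $o$. By \eqref{cong} and \eqref{dim}, we have $c(V_i)\in\frac1o\Z$ and $c(V_i)\ge n_i-1/n_i$. Hence $c(V_i)\ge n_i$, unless $n_i=o$, $w$ is spherical and $c(V_i)=o-1/o$. Summing gives $k\ge k_0$.

For existence, if $w$ is spherical, take a sum of $n/o$ irreducible bundles of rank $o$. Otherwise use Proposition~\ref{typeA}(2).

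\emph{The group $\Sp(n)$.} The bound is the one for $\SU(2n)$ with $o=2$. Sums of $n$ bundles of rank two realize every $k\ge k_0$.

\emph{The group $\Spin(N)$ with $u=0$.} Write the vector bundle as the sum of a trivial bundle and a bundle $V'$ with $h^0(V')=0$. The group $H$ is semisimple and nontrivial, so $\rk V'\ge3$. By \eqref{index}, we have $k\ge\rk V'$. If $k=3$, then $V'$ is the adjoint bundle of a twisted $\SU(2)$-instanton with instanton number $3/2$, and so $w$ is odd.

Conversely, let $R$ and $R'$ be instantons of rank two, both twisted by $w$. Then $R\otimes R'$ is an $\SO(4)$-bundle with Stiefel--Whitney class $w$. Adding a trivial bundle, we realize every $k\ge2\kappa(w)=k_0$.

\emph{The group $\Spin(2m)$ with $u\ne0$.} Let $T$ be a maximal torus in the centralizer of $H$. Its weights give a parallel decomposition
\[
V=V_0\oplus W_\R,\qquad V_0=V^T.
\]
Here $W$ is a twisted special unitary bundle of even rank $m-m_0$. The bundle $V_0$ is either zero or an irreducible orthogonal instanton of rank $2m_0\ge4$. Put $\rho=1$ for $u$ even and $\rho=3/4$ for $u$ odd, and set $e(V)=k-\rho m$. The bound for $W$ proved above gives
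\[
e(V)\ge e(V_0).
\]
By Lemma~\ref{moves}(1), if $V_0\neq0$ then $e(V_0)\ge1$ for $u$ even, and $e(V_0)\ge m_0/2$ for $u$ odd. In particular $e(V)\ge0$. This is the bound for half-spin $w$, and in that case the bundles $W_\R$ realize every $k\ge k_0$.

Suppose that $w$ is not half-spin, so that $V_0\ne0$. If $u$ is even, we obtain $k\ge m+1$, and existence follows from Propositions~\ref{reduction} and~\ref{three}.

Let $u$ be odd, and note that $e(V_0)\equiv e(V)\pmod\Z$. If $m$ is odd, the least value of $e(V_0)$ with $m_0=3$ is $3/2$ or $2$, while $m_0\ge5$ gives $e(V_0)\ge5/2$. If $m$ is even, then $s(V_0)=s(V)$, and the least value with $m_0=2$ is
\[
\kappa(u_+)+\kappa(u_-)-3/2.
\]
This equals $5/2$ if $u_+$ and $u_-$ are both even, and $3/2$ or $2$ otherwise. Taking $m_0\ge4$ gives $e(V_0)\ge2$, which is no improvement within a class modulo $\Z$. So $k\ge k_0$ in all cases. Conversely, we realize every such $k$ by applying \eqref{add} repeatedly to an instanton with $m_0=2$ or $3$.
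\end{proof}

For the remaining cases we pass to a Levi subgroup. With $T$ as in the last proof, let $L$ be the derived group of the centralizer of $T$ in $G$. It is simply connected and corresponds to a subdiagram of the Dynkin diagram. It contains $H$, and $H$ has finite centralizer in $L$. So the instanton induces an irreducible instanton for each simple factor $L_i$ of $L$, with instanton number $c_i$ say. We have $k=\sum j_ic_i$ for positive integers $j_i$, which all equal $1$ when $G$ is simply laced.

\begin{Prop}\label{rest}
Theorem~\ref{Main1} holds when $w=0$, and when $G$ is $E_6$ or $E_7$.
\end{Prop}
\begin{proof}
Let $w=0$. Then all factors are untwisted and the $c_i$ are integers. If $L_i$ is $\SU(2)$ or $\SU(3)$, then \eqref{index} for the defining bundle gives $c_i\ge4$. Every other simple group has $\dim L_i/h^\vee>3$, so $c_i\ge4$ by \eqref{dim}. Thus $k=0$ or $k\ge4$. These values are realized by the trivial connection and by the subgroup $\SU(2)$ of a long root.

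Let $w\ne0$, so that $L$ contains $Z$ by Lemma~\ref{holonomy}. The subdiagram of $L$ then contains every node at which a minuscule coweight, written in the basis of simple coroots, has a fractional coefficient. These nodes are $\{1,3,5,6\}$ for $E_6$ and $\{2,5,7\}$ for $E_7$. They define subgroups $\SU(3)^2$ and $\SU(2)^3$, and $Z$ maps onto the center of each factor. By Proposition~\ref{typeA}(1), irreducible instantons for these subgroups realize exactly the values $k\ge k_0$. It remains to see that a larger $L$ gives $k>k_0-1$.

For $E_6$, the larger subdiagrams are $2A_2+A_1$, $A_5$ and $E_6$. In the first case $k\ge k_0$ because of the two factors $A_2$. In the other two, \eqref{dim} gives $k\ge35/6>k_0-1$.

For $E_7$, inequality \eqref{dim} gives $c_i>\rk L_i$. If $w$ is odd, a larger $L$ has rank at least $4$, so $k>4$. Suppose that $w$ is even. The image of $Z$ in $L_i$ is generated by a coweight $\lambda$ with $2\lambda$ in the coroot lattice, so $2\langle\lambda,\lambda\rangle\in\Z$. Since $4$ divides $w^2$, each $c_i$ is an integer. Hence $k$ is at least the rank of $L$ plus the number of its simple factors. A subdiagram containing $\{2,5,7\}$ has rank at least $5$ if it is connected, at least $4$ if it has two components, and at least $3$ in any case. So $k\ge6$.
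\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Main1}]
The groups $G_2$, $F_4$ and $E_8$ have trivial center, so $w=0$ for them. Propositions~\ref{classical} and~\ref{rest} therefore cover all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
The symplectic groups are treated in Proposition~\ref{symplectic}, and the spin groups with $u=0$ in Proposition~\ref{orthogonal}. For $u\ne0$, combine Propositions~\ref{reduction} and~\ref{three}. For $E_6$ and $E_7$, Proposition~\ref{exceptional} decides every instanton number other than $20/3$ and $15/2$.
\end{proof}

\end{document}
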